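\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathscr B}
\newcommand{\cH}{\mathscr H}
\newcommand{\cT}{\mathscr T}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ugr}{_{\mathrm{unif}\text{-}\gamma}}
\newcommand{\SCP}{\mathrm{(SCP)}_{(A,B)}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Uniform $\ga$--radonification by orthogonality]
{Uniform $\ga$--radonification by orthogonality and the diagonal
stochastic Weiss conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
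Haak and van Neerven showed that, for simultaneously diagonalisable $A$ and
$B$, the equation $dU(t)=AU(t)\,dt+B\,dW_H(t)$ has an invariant measure
exactly when $\sqrt\la R(\la,A)B$ is uniformly $\ga$--radonifying on sectors
of angle $\vartheta<\frac\pi2$. We give a short proof in which both directions
come from one observation: if $(h_k)$ is orthonormal, then $(f_k\otimes h_k)$
is orthogonal for any functions $f_k$. Hilbert sequences, Poisson integrals
and the $H^\infty$--calculus are not needed. The proof is valid in every
Banach space and gives the best constants in the underlying estimates for
Laplace transforms.
\end{abstract}

\maketitle

\section{Introduction}

The Weiss conjecture \cite{Weiss} asks whether admissibility of a control
operator $B$ can be read off from the function $\sqrt\la R(\la,A)B$, where
$R(\la,A)=(\la-A)^{-1}$. There is a similar question for the stochastic
Cauchy problem
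\[
dU(t)=AU(t)\,dt+B\,dW_H(t)
\]
in a Banach space $E$. By the work of van Neerven and Weis \cite{NW05,NW06},
this problem has an invariant measure precisely when the kernel $e^{tA}B$
defines a $\ga$--radonifying operator $\Phi:L^2(\R_+;H)\to E$. One would like
to recognise this property from the Laplace transform $R(\la,A)B$ of the
kernel.

For this purpose Haak and van Neerven \cite{HN} introduced uniformly
$\ga$--radonifying families. Their main theorem has two parts. For an
arbitrary generator $A$, the existence of an invariant measure forces
$\sqrt\la R(\la,A)B$ to be uniformly $\ga$--radonifying on every sector of
angle $\vartheta<\frac\pi2$, with a bound of order $1/\cos\vartheta$. For
simultaneously diagonalisable $A$ and $B$ the converse holds.

Their proof of the first part adapts a method developed for $R$--boundedness
in \cite{NW06,HNV}. Normalised exponentials are shown to form Hilbert
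sequences along dyadic points of a ray; this settles the problem on such
discrete sets; and the sector is then filled in by a conformal mapping and the
Poisson formula for a strip. The converse is proved in the setting of finite
cotype and a bounded $H^\infty$--calculus, using \cite[Theorem 6.2]{DNW} and
the theorem of Hoffmann-J{\o}rgensen and Kwapie\'n. Later, Abreu, Haak and van
Neerven \cite{AHN} characterised the existence of invariant measures without
diagonalisability, under property $(\alpha)$ and a bounded
$H^\infty$--calculus, by Rademacher interpolation. Their resolvent condition
is a square function condition and differs from the one in \cite{HN}.

In this paper we prove both parts of the theorem of \cite{HN} directly.
Uniform $\ga$--radonification tests the $k$-th operator of a sequence only on
the $k$-th vector $h_k$ of an orthonormal basis. For Laplace transforms this
means evaluating $\Phi$ on vectors $f_k\otimes h_k$, with $f_k$ a multiple of
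an exponential. These vectors are already orthogonal, however close the $f_k$
are to one another. So only the norms of the $f_k$ matter.

This is carried out in Section~\ref{sec:ugr}. In Section~\ref{sec:laplace} we
insert the norm of an exponential and obtain the half-plane and sector
theorems of \cite{HN}, the latter with $(2\cos\vartheta)^{-1/2}$ in place of
$C/\cos\vartheta$. Section~\ref{sec:weiss} contains the main theorem
(Theorems~\ref{thm:nec} and~\ref{thm:diag}). Necessity uses the map
$h_k\mapsto f_k\otimes h_k$, and sufficiency uses its adjoint. We close with
an example showing that diagonalisability cannot be dropped.

We rely on the definition and the ideal property of $\ga$--radonifying
operators, and on the description of invariant measures quoted above, which is
also the starting point of \cite{HN}. No result of \cite{HN} or \cite{AHN} is
used.

\section{Uniformly $\ga$--radonifying families}\label{sec:ugr}

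Throughout, $E$ is a Banach space, $H$ and $\cH$ are separable
infinite-dimensional Hilbert spaces, and $\B(H,E)$ is the space of bounded
operators. We write $(\ga_k)_{k\ge1}$ for independent standard Gaussian
variables on a probability space $\Omega$, real or complex according to the
scalar field.\footnote{In \cite{HN} real Gaussians are used for both fields.
If $\ga_k=(\ga_k'+i\ga_k'')/\sqrt2$, then by conditioning and the triangle
inequality the $L^2$-norms of $\sum\ga_kx_k$ and $\sum\ga_k'x_k$ differ by a
factor of at most $\sqrt2$. So the same series converge under both
conventions, and our estimates hold in that of \cite{HN} up to a factor $2$.}

An operator $T\in\B(\cH,E)$ is \emph{$\ga$--radonifying}, written
$T\in\ga(\cH,E)$, if $\sum_k\ga_kTu_k$ converges in $L^2(\Omega;E)$ for an
orthonormal basis $(u_k)$ of $\cH$. The norm of the sum is denoted by
$\|T\|_\ga$. Neither the convergence nor the norm depends on the basis. The
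\emph{ideal property} says that if $T\in\ga(\cH,E)$ and $V\in\B(H,\cH)$, then
\begin{equation}\label{eq:ideal}
TV\in\ga(H,E),\qquad \|TV\|_\ga\le\|T\|_\ga\|V\|.
\end{equation}
These standard facts can be found in \cite[Chapter 9]{HNVW} and \cite{Nee}.

\begin{definition}[\cite{HN}]
A family $\cT\subseteq\B(H,E)$ is \emph{uniformly $\ga$--radonifying} if
$\sum_k\ga_kT_kh_k$ converges in $L^2(\Omega;E)$ whenever $(h_k)$ is an
orthonormal basis of $H$ and $T_k\in\cT$. The supremum of the
$L^2(\Omega;E)$-norms of all these sums is denoted by $\|\cT\|\ugr$.
\end{definition}

For $f\in L^2(\R_+)$ and $h\in H$, let $f\otimes h\in L^2(\R_+;H)$ be the
function $t\mapsto f(t)h$. Given $\Phi\in\ga(L^2(\R_+;H),E)$, define
$\Phi_f\in\B(H,E)$ by
\[
\Phi_fh:=\Phi(f\otimes h).
\]

\begin{theorem}\label{thm:orth}
Let $\Phi\in\ga(L^2(\R_+;H),E)$ and $M\ge0$. The family
$\cT=\{\Phi_f:\|f\|_2\le M\}$ is uniformly $\ga$--radonifying, and
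$\|\cT\|\ugr\le M\|\Phi\|_\ga$.
\end{theorem}

\begin{proof}
Let $(h_k)$ be an orthonormal basis of $H$ and let $\|f_k\|_2\le M$. The
vectors $f_k\otimes h_k$ are pairwise orthogonal and have norm at most $M$.
Hence
\begin{equation}\label{eq:V}
Vh_k:=f_k\otimes h_k
\end{equation}
defines an operator $V:H\to L^2(\R_+;H)$ with $\|V\|\le M$. By
\eqref{eq:ideal}, the series
\[
\sum_k\ga_k\Phi_{f_k}h_k=\sum_k\ga_k\Phi Vh_k
\]
converges in $L^2(\Omega;E)$ and its sum has norm at most $M\|\Phi\|_\ga$.
\end{proof}

The closest earlier result is \cite[Theorem 4.5]{HN}, where $f$ ranges over a
Hilbert sequence $(f_i)$, that is, one with
$\|\sum a_if_i\|_2\le C\|a\|_{\ell^2}$. There the system
$(f_{i_k}\otimes h_k)_k$ is enlarged to the whole array
$(f_i\otimes h_k)_{i,k}$, and it is this step that requires the hypothesis.
Omitting it allows arbitrary bounded sets, so that no passage from discrete
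to continuous parameters is needed afterwards. The device of mapping a basis
onto a given sequence and applying \eqref{eq:ideal} appears in
\cite[Proposition 2.1]{HNV}.

\section{Laplace transforms}\label{sec:laplace}

From now on the scalars are complex, and real spaces and operators are
replaced by their complexifications. Testing on a real orthonormal basis shows
that an operator is $\ga$--radonifying if and only if its complexification is.

Put $\C_+=\{\Re\la>0\}$ and
$S_\vartheta=\{\la\ne0:|\arg\la|<\vartheta\}$ for $0<\vartheta<\frac\pi2$. We
also put $S_0=(0,\infty)$. For $\la\in\C_+$ the function
$e_\la(t)=e^{-\la t}$ satisfies
\begin{equation}\label{eq:exp}
\|e_\la\|_2^2=\frac1{2\Re\la}.
\end{equation}
The \emph{Laplace transform} of $\Phi\in\ga(L^2(\R_+;H),E)$ is
$\widehat\Phi(\la):=\Phi_{e_\la}$. It is analytic on $\C_+$, since
$\la\mapsto e_\la$ is analytic into $L^2(\R_+)$ and $f\mapsto\Phi_f$ is
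bounded and linear. Parts (b) and (c) of the next result contain
\cite[Theorems 4.7 and 4.8]{HN}.

\begin{theorem}[Half-planes and sectors]\label{thm:laplace}
Let $\Phi\in\ga(L^2(\R_+;H),E)$, $b>0$ and $0\le\vartheta<\frac\pi2$. The
following families are uniformly $\ga$--radonifying, with the stated bounds:
\begin{enumerate}
\item[\rm(a)] $\|\{\sqrt{2\Re\la}\,\widehat\Phi(\la):\la\in\C_+\}\|\ugr
\le\|\Phi\|_\ga$;
\item[\rm(b)] $\|\{\widehat\Phi(\la):\Re\la\ge b\}\|\ugr
\le(2b)^{-1/2}\|\Phi\|_\ga$;
\item[\rm(c)] $\|\{\sqrt\la\,\widehat\Phi(\la):\la\in S_\vartheta\}\|\ugr
\le(2\cos\vartheta)^{-1/2}\|\Phi\|_\ga$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:exp}, on the three sets in question we have, respectively,
\[
\|\sqrt{2\Re\la}\,e_\la\|_2^2=1,\qquad
\|e_\la\|_2^2\le\frac1{2b},\qquad
\|\sqrt\la\,e_\la\|_2^2=\frac{|\la|}{2\Re\la}\le\frac1{2\cos\vartheta}.
\]
Now apply Theorem~\ref{thm:orth}.
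\end{proof}

The constants are best possible. Fix $\mu\in\C_+$ and unit vectors $h\in H$
and $x\in E$, and let $\Phi g=\sqrt{2\Re\mu}\,(g,e_\mu\otimes h)\,x$. Then
$\|\Phi\|_\ga=1$ and $\|\widehat\Phi(\mu)\|_\ga=(2\Re\mu)^{-1/2}$. It remains
to take any $\mu$ in (a), to take $\mu=b$ in (b), and to let
$\arg\mu\to\vartheta$ in (c).

\section{The stochastic Weiss conjecture}\label{sec:weiss}

Let $A$ generate a $C_0$--semigroup $(S(t))_{t\ge0}$ on $E$, let
$B\in\B(H,E)$, and let $W_H$ be an $H$--cylindrical Brownian motion. We
consider
\[
dU(t)=AU(t)\,dt+B\,dW_H(t),\qquad U(0)=0. \tag*{$\SCP$}
\]
This problem \emph{admits an invariant measure} if it has a solution $U$, in
the sense of \cite{NW05}, and there is a Radon probability measure $\mu$ on
$E$ with the following property: if $\xi$ has law $\mu$ and is independent of
$W_H$, then $S(t)\xi+U(t)$ has law $\mu$ for all $t\ge0$. As in \cite{HN},
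this notion enters only through its translation into operator
language.\footnote{For complex spaces the equation is read over the underlying
real spaces. This does not affect $\ga$--radonification: a complex orthonormal
basis $(u_k)$ gives the real one $(u_k,iu_k)$, and
$\ga_k'Tu_k+\ga_k''T(iu_k)=\sqrt2\,\ga_kTu_k$.}

\begin{proposition}[{\cite[Proposition 4.4]{NW06}}]\label{prop:NW}
The problem $\SCP$ admits an invariant measure if and only if there is an
operator $\Phi\in\ga(L^2(\R_+;H),E)$ with kernel $S(\cdot)B$, that is,
\begin{equation}\label{eq:Phi}
\Phi g=\int_0^\tau S(t)Bg(t)\,dt
\qquad\text{for all $\tau>0$ and $g\in L^2(0,\tau;H)$.}
\end{equation}
\end{proposition}

Here $g$ is extended by zero, and \eqref{eq:Phi} determines $\Phi$ by density.
For $0\le\vartheta<\frac\pi2$ let
\[
\cT_\vartheta:=\{\sqrt\la\,R(\la,A)B:\la\in S_\vartheta\}.
\]
Since $A$ may have spectrum in $S_\vartheta$, we follow \cite{HN} and read
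$R(\la,A)B$ as the analytic continuation of this function from large real
$\la$ (real-analytic if $\vartheta=0$). The assertion that $\cT_\vartheta$ is
uniformly $\ga$--radonifying includes the existence of the continuation. For
bounded semigroups no continuation is involved.

\begin{theorem}\label{thm:nec}
If $\SCP$ admits an invariant measure, then $\cT_\vartheta$ is uniformly
$\ga$--radonifying for every $0\le\vartheta<\frac\pi2$, and with $\Phi$ as in
\eqref{eq:Phi},
\[
\|\cT_\vartheta\|\ugr\le\frac{\|\Phi\|_\ga}{\sqrt{2\cos\vartheta}}.
\]
\end{theorem}

\begin{proof}
Let $\la>0$ exceed the growth bound of the semigroup. Taking
$g=(\mathbf 1_{(0,\tau)}e_\la)\otimes h$ in \eqref{eq:Phi} and letting
$\tau\to\infty$ gives
\[
\widehat\Phi(\la)h=\int_0^\infty e^{-\la t}S(t)Bh\,dt=R(\la,A)Bh.
\]
Thus $\widehat\Phi$ is the required continuation, and
Theorem~\ref{thm:laplace}(c) applies.
\end{proof}

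We call $A$ and $B$ \emph{simultaneously diagonalisable} if there are an
orthonormal basis $(h_k)$ of $H$ and numbers $\la_k>0$ such that
\begin{equation}\label{eq:diag}
Bh_k\in\mathsf D(A),\qquad ABh_k=-\la_kBh_k,\qquad k\ge1.
\end{equation}
This is the hypothesis of \cite{HN}, where it is written as
$Bh_k=\beta_kx_k$ and $Ax_k=-\la_kx_k$.

\begin{theorem}\label{thm:diag}
Let $A$ generate a $C_0$--semigroup on an arbitrary Banach space $E$, and
assume \eqref{eq:diag}. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\SCP$ admits an invariant measure;
\item[\rm(b)] $\cT_\vartheta$ is uniformly $\ga$--radonifying for all
$0\le\vartheta<\frac\pi2$;
\item[\rm(c)] $\cT_\vartheta$ is uniformly $\ga$--radonifying for some
$0\le\vartheta<\frac\pi2$;
\item[\rm(d)] the series $X=\sum_k\ga_k\la_k^{-1/2}Bh_k$ converges in
$L^2(\Omega;E)$.
\end{enumerate}
In this case $\|X\|_{L^2(\Omega;E)}=2\|\cT_0\|\ugr=\sqrt2\,\|\Phi\|_\ga$.
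\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) is Theorem~\ref{thm:nec}, and (b)$\Rightarrow$(c) is
trivial.

(c)$\Rightarrow$(d): This step is the one in \cite{HN}. The identity
$R(\la,A)Bh_k=(\la+\la_k)^{-1}Bh_k$ holds for large $\la$, and hence on
$S_\vartheta$ by analyticity. So the operators
$T_k=\sqrt{\la_k}\,R(\la_k,A)B\in\cT_0\subseteq\cT_\vartheta$ satisfy
$T_kh_k=\frac12\la_k^{-1/2}Bh_k$. This gives (d), with
$\|X\|_{L^2(\Omega;E)}\le2\|\cT_0\|\ugr$.

(d)$\Rightarrow$(a): For finitely supported scalar sequences $(a_k)$ the
Cauchy--Schwarz inequality gives
\[
\Big\|\sum_ka_k\la_k^{-1/2}Bh_k\Big\|
=\Big\|\E\Big(\sum_ka_k\overline{\ga_k}\,X\Big)\Big\|
\le\|a\|_{\ell^2}\|X\|_{L^2(\Omega;E)}.
\]
Hence $Dh_k:=\la_k^{-1/2}Bh_k$ defines a bounded operator. By (d) it is
$\ga$--radonifying, with $\|D\|_\ga=\|X\|_{L^2(\Omega;E)}$. Let $V$ be the
isometry \eqref{eq:V} associated with the unit vectors
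$f_k=\sqrt{2\la_k}\,e_{\la_k}$, and put
\[
\Phi:=2^{-1/2}DV^*.
\]
By \eqref{eq:ideal}, $\Phi\in\ga(L^2(\R_+;H),E)$ and
$\sqrt2\,\|\Phi\|_\ga\le\|D\|_\ga$. For $f\in L^2(0,\tau)$ we have
$V^*(f\otimes h_k)=(f,f_k)h_k$. Since $S(t)Bh_k=e^{-\la_kt}Bh_k$ by
\eqref{eq:diag}, it follows that
\[
\Phi(f\otimes h_k)=\int_0^\tau f(t)e^{-\la_kt}Bh_k\,dt
=\int_0^\tau f(t)S(t)Bh_k\,dt.
\]
The functions $f\otimes h_k$ span a dense subspace of $L^2(0,\tau;H)$, and
both sides of \eqref{eq:Phi} are continuous in $g$. So \eqref{eq:Phi} holds,
and (a) follows from Proposition~\ref{prop:NW}.

Along the way we have obtained
\[
\|X\|_{L^2(\Omega;E)}\le2\|\cT_0\|\ugr\le\sqrt2\,\|\Phi\|_\ga
\le\|X\|_{L^2(\Omega;E)},
\]
which proves the last assertion.
\end{proof}

Suppose in addition that $-A$ is injective and sectorial, as in \cite{HN}.
Then $(-A)^{-1/2}$ is a closed operator which maps $Bh_k$ to
$\la_k^{-1/2}Bh_k$. If (d) holds, closedness gives $(-A)^{-1/2}B=D$ on all of
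$H$. Therefore (d) is equivalent to $(-A)^{-1/2}B\in\ga(H,E)$, the remaining
condition in the stochastic Weiss conjecture \cite[Conjecture 5.3]{HN}.

Finally, it is not enough for (c)$\Rightarrow$(a) that $A$ alone be diagonal.

\begin{example}
Let $E=\ell^2$ with unit vectors $(u_n)_{n\ge1}$, and let $Au_n=-4^{-n}u_n$.
Put $x=\sum_n2^{-n}u_n$ and $Bh=(h,v)x$, where $v\in H$ is a unit vector. For
$\la\in\C_+$ we have $|\la+4^{-n}|\ge\max\{|\la|,4^{-n}\}$, so
\[
\|\sqrt\la\,R(\la,A)x\|^2
=\sum_{n\ge1}\frac{4^{-n}|\la|}{|\la+4^{-n}|^2}
\le\sum_{n\ge1}\min\Big\{4^n|\la|,\frac1{4^n|\la|}\Big\}\le\frac83 .
\]
For every orthonormal basis $(h_k)$ and all $\mu_k\in\C_+$ this yields
\[
\E\Big\|\sum_{k=M}^N\ga_k\sqrt{\mu_k}\,R(\mu_k,A)Bh_k\Big\|^2
\le\frac83\sum_{k=M}^N|(h_k,v)|^2 .
\]
Hence every $\cT_\vartheta$ is uniformly $\ga$--radonifying. However,
$\ga$--radonifying operators into $\ell^2$ are Hilbert--Schmidt, and an
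operator satisfying \eqref{eq:Phi} would have squared Hilbert--Schmidt norm
\[
\int_0^\infty\|S(t)x\|^2\,dt=\sum_{n\ge1}\frac{4^{-n}}{2\cdot4^{-n}}=\infty .
\]
So there is no invariant measure.
\end{example}

In this example $-A$ is positive, self-adjoint and injective, so the
hypotheses of \cite[Conjecture 5.3]{HN} are met. With uniform
$\ga$--radonification as its resolvent condition, the conjecture therefore
fails without \eqref{eq:diag}. This is consistent with the positive solution
in \cite{AHN}, whose condition reads
$\sum_{j\in\mathbb Z}2^j\|R(2^j,A)x\|^2<\infty$ here and is not satisfied.

\end{document}
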